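\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\title{\Large Maximally superintegrable oscillators on $n$-dimensional
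Riemannian spaces and Lorentzian Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension $n\ge2$, the analytic natural Hamiltonians
with a nondegenerate minimum at which the whole Fradkin tensor of the
isotropic oscillator extends to exact quadratic first integrals. No
isometries, separability, conformal flatness or free parameters in the
potential are assumed. Apart from an explicit spherically symmetric family,
these maximally superintegrable systems are classified by Lorentzian Jordan
algebras of dimension $n+2$ with a marked central element. The
Smorodinsky--Winternitz system, its Darboux~III version and the generic system
on the sphere come from associative algebras. Nonassociative algebras give
oscillators on spaces that are not conformally flat, including an octonionic
one in dimension $27$. We also list the algebras that occur and integrate the
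corresponding equations of motion.
\end{abstract}

\section{Introduction}

A natural Hamiltonian $H=G(p,p)+V$ is the sum of the inverse $G$ of a
Riemannian metric on an $n$-manifold $\cM$ and a potential $V$. As
in~\cite{MPW}, we call it \emph{maximally superintegrable} (MS) when it has
$2n-1$ functionally independent first integrals. The model case is the
isotropic oscillator $\bp^2+\bq^2$, whose hidden symmetry is carried by the
Fradkin tensor $\bp\otimes\bp+\bq\otimes\bq$~\cite{Fr}.

Several nonlinear systems keep such a tensor. Among them are the
Smorodinsky--Winternitz (SW) system~\cite{FMSUW}, the oscillators on spaces of
constant curvature~\cite{Hi,KNS}, and the Hamiltonian
\begin{equation}\label{DIII}
\frac{\bp^2+\omega^2\bq^2+\sum_jb_jq_j^{-2}}{\kappa+\bq^2}
\end{equation}
of Ballesteros, Enciso, Herranz and Ragnisco~\cite{BEHR,BEHRR}, which showed
that constant curvature is not needed in any dimension. This raises the
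question of which Riemannian spaces carry such an oscillator.

Quadratically MS systems are classified in two dimensions, by work going back
to Koenigs, and on conformally flat $3$-spaces when the potential is
nondegenerate, that is, when it depends on $n+2$
parameters~\cite{KKMW,KKM}. In arbitrary dimension Kress, Sch\"obel and
Vollmer~\cite{KSV,KSV2} have developed a theory of \emph{abundant} systems,
which have a nondegenerate potential and $n(n+1)/2$ quadratic integrals.
Vollmer has related these systems to Frobenius algebras~\cite{Vo}, and Goodwin,
Gover and Kress~\cite{GGK} have classified the quadratically MS potentials in
certain families built from two Einstein scales. For $n\ge3$ all of this takes
place on conformally flat spaces. Outside that class there are examples, such
as Meng's Kepler problems on Euclidean Jordan algebras~\cite{Me1,Me2} and the
higher order systems of~\cite{KKM13}, but we know of no classification.

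Here we answer the question for arbitrary analytic Riemannian metrics and a
single potential.

\begin{definition}
A \emph{Fradkin oscillator} is a real analytic natural Hamiltonian together
with a nondegenerate minimum $o$ of its potential, such that every quadratic
form on $T_o^*\cM$ equals $K(o)$ for some first integral $K(p,p)+W$ defined
over a neighborhood of $o$.
\end{definition}

For such an integral $G\,\dd W=K\,\dd V$, so the Hessian of $V$ at $o$
commutes with every $K(o)$ and is a multiple of the metric. After an affine
change of $H$, which we always make, $H=|p|^2+|u|^2+O(3)$ in suitable
coordinates $u$. The integrals then form a tensor
$p\otimes p+u\otimes u+O(3)$. Its leading term is a map of generic rank
$2n-1$, so Fradkin oscillators are MS.

Recall that a Jordan algebra is a commutative algebra in which the
multiplications by $a$ and $a^2$ commute. An element $c$ is \emph{central} if
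$c(ab)=(ca)b$ for all $a,b$, and a symmetric bilinear form is
\emph{associative} if $\ip{ab}{c}=\ip{a}{bc}$.

\begin{definition}
A \emph{Jordan datum} is a real Jordan algebra $J$ of dimension $n+2$ with
unit $e$, an associative form of signature $(n+1,1)$ with $\ip ee=0$, and a
central element $f$ with $\ip ef=1$.
\end{definition}

The subspace $U=\{e,f\}^\perp$ is Euclidean of dimension $n$. For
$(y,p)\in U\times U=T^*U$ with $y$ small, we define
\begin{equation}\label{HJ}
H_J(y,p)=\frac{\ip{x}{\pi^2}+\ip{e}{x^{-1}}}{\ip{f}{x^{-1}}}\,,\qquad
x=e+y\,,\qquad \pi=p-\ip yp f\,.
\end{equation}
We also need the spherically symmetric family
\begin{equation}\label{Hrad}
H_{\beta,\kappa}=\frac{(1-\beta|\bq|^4)^2\,\bp^2+\bq^2}
{1+\kappa\,\bq^2+\beta|\bq|^4}\,,\qquad\beta,\kappa\in\RR\,,
\end{equation}
which belongs to the Bertrand systems of~\cite{Pe,BEHR2}.

\begin{theorem}\label{T:main}
Let $n\ge2$. The Hamiltonians~\eqref{HJ} and~\eqref{Hrad} are Fradkin
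oscillators at the origin. Conversely, every Fradkin oscillator is one of them
near $o$, up to an analytic change of position coordinates and an affine
change of $H$. If it is not spherically symmetric about $o$, then it is $H_J$
for a Jordan datum that is unique up to isomorphism.
\end{theorem}

The theorem does not cover Kepler-type or anisotropic systems, which are not
Fradkin oscillators. The existence part builds on Meng's Poisson realization
of the Tits--Kantor--Koecher algebra~\cite{Me2} and on the $\mathfrak{sl}(2)$
symmetry used in~\cite{BEHR}. The main work is the converse, in which the
Jordan algebra has to be produced from the dynamics.

In Sec.~\ref{S:int} we construct the integrals of~\eqref{HJ} and~\eqref{Hrad}
and find the trajectories of~\eqref{HJ}. In Sec.~\ref{S:nf} we bring an
arbitrary Fradkin oscillator to a normal form. In Sec.~\ref{S:jordan} we
recover the algebra from it and finish the proof of Theorem~\ref{T:main}. In
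Sec.~\ref{S:geom} we list the Jordan data, identify the known models and
describe the generalizations of~\eqref{DIII} that are not conformally flat.

\section{First integrals and integration of the equations of motion}
\label{S:int}

We write $a\odot b=\frac12(a\otimes b+b\otimes a)$. In a Jordan algebra let
$\mathsf L_a$ be multiplication by $a$, and put
$\mathsf P_{a,b}=\mathsf L_a\mathsf L_b+\mathsf L_b\mathsf L_a-\mathsf L_{ab}$
and $\mathsf P_a=\mathsf P_{a,a}$. We use the following standard
facts~\cite{FK,Ja}: the multiplications by the integer powers of an invertible
element commute, and
\[
\mathsf P_a\mathsf L_a=\mathsf P_{a,a^2}\,,\qquad
\dd(x^{-1})=-\mathsf P_x^{-1}\dd x\,,\qquad
\mathsf P_x^{-1}\mathsf L_x=\mathsf L_{x^{-1}}\,.
\]

\begin{proposition}\label{P:J}
With $x,\pi$ as in~\eqref{HJ}, put $D=x\pi$ and
$Y=\mathsf P_\pi x+(e-H_Jf)x^{-1}$. Then
\begin{equation}\label{F}
F=D\otimes D-x\odot Y
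\end{equation}
is conserved by $H_J$, and $H_J$ is a Fradkin oscillator. The trajectory with
initial values $x_0,D_0,Y_0$ is given by
\begin{equation}\label{traj}
x(\tau)=x_0+2\tau D_0+\tau^2Y_0\,,\qquad
e+y=\frac{x(\tau)}{\ip f{x(\tau)}}\,,\qquad
t=\int\ip f{x(\tau)^{-1}}\,\dd\tau\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $E\in\RR$ and the central element $c=e-Ef$. On the larger phase space
$T^*J$, with variables $(x,\pi)$, consider $Z=\ip x{\pi^2}+\ip c{x^{-1}}$. Its
equations of motion are $x'=2x\pi$ and $\pi'=-\pi^2+cx^{-2}$. For $D=x\pi$ and
$Y=\mathsf P_\pi x+cx^{-1}$ they give $x'=2D$, $D'=Y$ and
\[
Y'=2(\mathsf P_\pi\mathsf L_\pi-\mathsf P_{\pi,\pi^2})x
+2c\,\big(\mathsf P_{\pi,x^{-2}}\,x-\mathsf P_x^{-1}\mathsf L_x\pi\big)=0\,,
\]
because both terms in the last bracket equal $x^{-1}\pi$. Hence $x(\tau)$ is
the polynomial in~\eqref{traj} and $F$ is constant.

The functions $\ip ex$ and $\ip x\pi$ generate the transformations
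$\pi\mapsto\pi+se$ and $(x,\pi)\mapsto(\lambda x,\pi/\lambda)$. These send
$(x,D,Y)$ to $(x,D+sx,Y+2sD+s^2x)$ and to $(\lambda x,D,Y/\lambda)$, so they
preserve $F$. Let $C$ be the set where $\ip ex=\ip x\pi=0$ and $\ip fx>0$.
Each orbit in $C$ contains exactly one pair $(x,\pi)$ of the form~\eqref{HJ},
and for these pairs $\ip\pi{\dd x}=\ip p{\dd y}$. Thus $T^*U$ is the
symplectic quotient of $C$.

On $C$ we have $Z=\ip f{x^{-1}}(H_J-E)$. Since $\ip eD=\ip x\pi$ and
$\ip eY=Z$, the flow of $Z$ is tangent to $C\cap\{Z=0\}$. It therefore
projects to the flow of $H_J$ at energy $E$, with
$\dd t=\ip f{x^{-1}}\dd\tau$. This proves~\eqref{traj} and the conservation of
$F$. Finally, the components of $F$ have the form $K(p,p)+W$, the
$U\otimes U$ component of $F$ at $y=0$ is $p\otimes p$, and
$H_J=|p|^2+|y|^2+O(3)$.
\end{proof}

In particular, every orbit of $H_J$ lies on a conic or a line in the
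coordinates $y$, and time is the integral of a rational function.

\begin{remark}\label{R:stackel}
If $H=G+V$ is a Fradkin oscillator, then so is
\begin{equation}\label{stackel}
H^{\kappa}=H/(1+\kappa V)\,.
\end{equation}
Indeed, $H^\kappa=E$ means $G+(1-\kappa E)V=E$, so each integral $K+W$ with
$W(o)=0$ yields the integral $K+(1-\kappa H^\kappa)W$. This is coupling
constant metamorphosis~\cite{HGDR}. The maps~\eqref{stackel} form a
one-parameter group. They act on~\eqref{HJ} by $f\mapsto f+\kappa e$, and they
take $H_{\beta,0}$ to $H_{\beta,\kappa}$.
\end{remark}

\begin{proposition}\label{P:rad}
$H_{\beta,\kappa}$ is a Fradkin oscillator.
\end{proposition}

\begin{proof}
We may take $\kappa=0$. In the coordinates $u=\bq\,(1-\beta|\bq|^4)^{-1/2}$,
with momenta $p$, we have $H_{\beta,0}=\tr F$, where
\begin{equation}\label{Frad}
F=\Phi\,p\otimes p+\frac a\Phi\,u\otimes u\,,\qquad
\Phi=\sqrt{1+4\beta r^2}\,,\qquad a=1-4\beta\Lambda\,.
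\end{equation}
Here $r=|u|^2$, and $\Lambda=|u|^2|p|^2-\ip up^2$ is conserved. Put
\[
\Xi=\ip up\,p\otimes p-|p|^2u\odot p
+a\Phi^{-2}\big(r\,u\odot p-\ip up\,u\otimes u\big)\,.
\]
The derivative of $F$ along the flow of $\tr F$, with $a$ treated as a
constant, is $16\beta r\,\Xi$. Its derivative along the flow of $\Lambda$ is
$4\Phi\,\Xi$. Since $\pd(\tr F)/\pd\Lambda=-4\beta r/\Phi$, the two
contributions cancel.
\end{proof}

\section{A normal form at the minimum}
\label{S:nf}

From now on $H=G+V$ is a Fradkin oscillator, and $U=T_o\cM$ is identified with
its dual. For each symmetric $A$ we choose an integral $K_A+W_A$, depending
linearly on $A$, with $K_A(o)=A$ and $W_A(o)=0$. This choice is not unique in
general, and the argument below is arranged so that the ambiguity drops out.

The Hamiltonian $G-V$ has a hyperbolic equilibrium over $o$. Its unstable
manifold is an analytic Lagrangian graph $p=\dd S$, where
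$G(\dd S,\dd S)=V$. (This $S$ is the usual WKB phase at the bottom of a
well~\cite{HS}.) The linear part of $\grad S$ is the identity. By Poincar\'e's
linearization theorem~\cite{IY} there are unique analytic coordinates
$u\in U$, tangent to the identity, in which $\grad S$ is the Euler field
$\theta=u\cdot\pd$. Writing $v=\pd S$ and regarding $G$ as a symmetric matrix,
we have
\begin{equation}\label{Gv}
Gv=u\,,\qquad V=\ip uv\,.
\end{equation}
A numerical subscript will denote the homogeneous part of that degree in $u$.
We set $(a\otimes b)\xi=\ip b\xi a$ and $a\wedge b=a\otimes b-b\otimes a$.

The integrals $K_A-W_A$ of $G-V$ vanish on the unstable manifold. The
canonical substitution $p=v+\eta$ therefore gives
\[
G-V=2\ip u\eta+G(\eta,\eta)\,,\qquad
K_A-W_A=2\ip{K_Av}\eta+K_A(\eta,\eta)\,.
\]
We expand their Poisson bracket in powers of $\eta$. The linear term says that
the field $K_Av$ commutes with $\theta$, so that it is linear. Altogether,
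\begin{equation}\label{basic}
K_Av=Au\,,\qquad(\theta-2)K_A=\cL_AG\,,\qquad\{G,K_A\}=0\,,
\end{equation}
where $\cL_AG=\pd_{Au}G-AG-GA$ is the Lie derivative along $Au$.

The second equation gives $\cL_AG_2=0$. Symmetric matrices generate
$\mathfrak{gl}(U)$, so $G_2(\eta,\eta)$ is a constant multiple of
$\ip u\eta^2$. The transformation~\eqref{stackel} leaves $S$ unchanged,
replaces $u$ by $u(1+\frac\kappa2|u|^2+O(3))$, and adds $2\kappa\ip u\eta^2$
to $G_2$. Applying it with the unique suitable $\kappa$, \emph{we assume that
$G_2=0$}.

Write $G_1=L_u$ and $u\circ\xi=L_u\xi$. By~\eqref{Gv}, $v_2=-L_uu$. The linear
part of $K_A$ is $-\cL_AG_1$, so the quadratic part of $K_Av=Au$ reads
$L_uAu=L_{Au}u$. Hence $\circ$ is a commutative product, for which the inner
product is associative. For vectors in $U$, powers refer from now on to this
product: $u^2=u\circ u$ and $u^3=u\circ u^2$. If $\circ\ne0$, then $u^2$ is
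not parallel to $u$ for generic $u$, since a nonzero cubic form is not
constant on spheres.

Put $\Gamma=\sum_{k\ne2}G_k/(k-2)$. By~\eqref{basic},
$K_A=\cL_A\Gamma+\sigma_A$ with $\sigma_A$ homogeneous of degree two in $u$.
We collect the $K_A$ into one form with values in $S^2U$, defined by
$K_A=\tr(AK)$. Then
\begin{equation}\label{K}
\begin{gathered}
K(\xi,\eta)=u\odot\pd\,[\Gamma(\xi,\eta)]-\xi\odot\Gamma\eta
-\Gamma\xi\odot\eta+\sigma(\xi,\eta)\,,\\
K(v,\xi)=u\odot\xi\,.
\end{gathered}
\end{equation}
The unknown $\sigma$ is homogeneous. Along a ray this turns out to be a severe
restriction on $\Gamma$.

\begin{lemma}\label{L:ray}
Fix a unit vector $u$ such that $v(s):=v(su)$ is not identically parallel to
$u$, and put $\gamma(s)=s^{-2}\Gamma(su)$. There are scalar series
$\phi=s^{-1}+O(s)$ and $\delta_1=O(s)$ and a constant matrix $C$ such that
\[
\gamma=-\tfrac12(\phi+L_u)^2+\delta_1\,u\otimes u+C\,.
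\]
Moreover, $(\phi+L_u)v$ is parallel to $u$.
\end{lemma}

\begin{proof}
Write $L=L_u$ and $v_\zeta=\ip\zeta{v(s)}$. We have
\[
v=su-s^2u^2+O(s^3)\,,\qquad
\gamma=-\tfrac12s^{-2}-s^{-1}L+O(s)\,,\qquad
(\theta\gamma)v=s^{-1}u\,,
\]
where now $\theta=s\,\dd/\dd s$. Let $\cV=\{v_\zeta:\zeta\in U\}$, a finite
dimensional space of power series. Its elements of order at least two form the
subspace $\cV'=\{v_\zeta:\zeta\perp u\}\ne0$. Choose $\zeta_0\perp u$ so that
$h=v_{\zeta_0}$ has the largest order $j\ge2$ among the nonzero elements of
$\cV$. Then
\begin{equation}\label{max}
\delta=O(s)\ \text{ and }\ \delta h\in\cV\qquad\Longrightarrow\qquad\delta=0\,.
\end{equation}

Pairing the second line of~\eqref{K} with $\zeta\otimes\zeta$, where
$\zeta\perp u$, gives
$\ip\zeta{\gamma v}\ip\zeta\xi+v_\zeta\,\gamma(\zeta,\xi)\in\cV$ for all
$\xi$. It follows that for all $\zeta,\xi,\xi'\perp u$,
\begin{gather}
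v_\zeta\,\gamma(\zeta,u)\in\cV\,,\label{r1}\\
v_\zeta\,\gamma(\xi,\xi')+\ip\zeta{\gamma v}\ip\xi{\xi'}\in\cV\,.\label{r2}
\end{gather}
Indeed, modulo $\cV$ the expression in~\eqref{r2} is skew in $\zeta,\xi$ and
symmetric in $\xi,\xi'$, and such a trilinear form is zero.

We first find $\phi=s^{-1}+O(s)$ with $\phi\cV'\subset\cV$. If there are
orthogonal $\xi,\xi'\perp u$ with $\ip{L\xi}{\xi'}=-1$, then
$\phi=\gamma(\xi,\xi')$ works by~\eqref{r2}. Otherwise~\eqref{r2}
and~\eqref{max} show that $\gamma(\xi,\xi')=0$ for all orthogonal
$\xi,\xi'\perp u$. So the form $\gamma$ restricts to a scalar
$\gamma_\perp(s)$ on $u^\perp$, and $(\theta\gamma)v\parallel u$ gives
\[
(\theta\gamma_\perp)\,h+\ip uv\;\theta\gamma(\zeta_0,u)=0\,.
\]
As $\gamma$ has no constant term, $\gamma(\zeta_0,u)$ has order exactly $j-3$,
and $j\ne3$. By~\eqref{r1}, $2j-3\le j$. Hence $j=2$ and $\cV'=\RR h$, and we
may take for $\phi$ a multiple of $\gamma(\zeta_0,u)$.

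Now put $Q=\phi+L$ and write $\gamma=-\frac12Q^2+C+\delta$ with $C$ constant
and $\delta=O(s)$. The value of $Q^2$ on a pair of orthogonal vectors is an
affine function of $\phi$, so it multiplies $\cV'$ into $\cV$.
By~\eqref{r2} and~\eqref{max}, $\delta$ therefore restricts to a scalar
$\delta_\perp$ on $u^\perp$. Likewise~\eqref{r1} gives
$v_\zeta\,\delta(\zeta,u)\in\cV$. Taking $\zeta=\zeta_0$ we get
$\delta(\zeta_0,u)=0$. Polarizing, we then get $h\,\delta(\zeta,u)\in\cV$, so
$\delta(\zeta,u)=0$ for every $\zeta\perp u$.

For a unit vector $\xi=\xi'$, relation~\eqref{r2} now becomes
\[
2\delta_\perp v_\zeta-\phi\,\ip\zeta{Qv}\in\cV\,.
\]
The series $\ip\zeta{Qv}=\phi v_\zeta+v_{L\zeta}$ lies in $\cV$, and its terms
of order one cancel, so it lies in $\cV'$. Thus $\delta_\perp h\in\cV$ and
$\delta_\perp=0$, which proves $\delta=\delta_1u\otimes u$. Finally
$\theta\gamma=-(\theta\phi)Q+(\theta\delta_1)u\otimes u$, and so
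$Qv\parallel u$.
\end{proof}

\begin{proposition}\label{P:zero}
If $\circ=0$, then $H$ is $H_{\beta,0}$ for some $\beta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:ray}, $v\parallel u$ everywhere. So $S$ is a function of
$r=|u|^2$, and $v=u/\Phi(r)$. Since $Gu=\Phi u$ and $G_2=0$, we have
$\Phi=1+O(r^2)$, and $\Gamma u=g(r)u$ with $g'(0)=0$. The equation $K_Av=Au$
reads
\[
2g'\ip u{Au}\,u-2\Gamma Au+\sigma_Au=\Phi Au\,.
\]
Only $\sigma_Au$ has a part of degree three, so it vanishes. As $Au$ is
arbitrary, $\Gamma=-\frac12\Phi+g'u\otimes u$. Applying this to $u$ and
differentiating gives $2rg''=\Phi'$. With
$\Lambda=r|\eta|^2-\ip u\eta^2$ we obtain
\[
G(\eta,\eta)=\Phi|\eta|^2-\Phi'\Lambda\,,\qquad
K(\eta,\eta)=\Phi\,\eta\otimes\eta-\frac{\Phi'\Lambda}r\,u\otimes u
+\sigma(\eta,\eta)\,.
\]
The part of $\{G,K\}=0$ that is linear in $u$ says that $\sigma$ is a Killing
tensor of the flat metric. Being homogeneous of degree two, it is a quadratic
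expression in $u\wedge\eta$, and so it commutes with $G$. At points where
$\eta\perp u$, the remaining terms give
\[
4|\eta|^2\big(r\Phi\Phi''+r\Phi'^2-\Phi\Phi'\big)\,u\odot\eta=0\,.
\]
Thus $r(\Phi^2)''=(\Phi^2)'$, that is, $\Phi^2=1+4\beta r^2$. Since
$V=r/\Phi$, the Hamiltonian is the trace of~\eqref{Frad}.
\end{proof}

\begin{proposition}\label{P:form}
If $\circ\ne0$, there are formal power series $\vp=1+O(2)$, $\chi=O(1)$ and
$\psi$ in $u$ such that, with $Q=\vp+L_u$ and $b=\vp-\theta\vp$,
\begin{equation}\label{form}
G=b\,Q+(\theta\chi)\,u\otimes u\,,\qquad Qv=\psi u\,.
\end{equation}
Moreover, $\Gamma$ differs from $-\frac12Q^2+\chi\,u\otimes u$ only in degree
two. Here $O(k)$ stands for terms of degree at least $k$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:ray} applies whenever $u^2\nparallel u$. On each such ray put
$\vp(su)=s\phi(s)$. This defines homogeneous functions $\vp_k,\chi_k$ with
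\begin{equation}\label{Gk}
\Gamma_k=-\tfrac12(\vp^2)_k\,\Id-\vp_{k-1}L_u+\chi_{k-2}\,u\otimes u\,,
\qquad k\ge3\,.
\end{equation}
The matrices $\Id,L_u,u\otimes u$ are independent at these points. By Cramer's
rule, the $\vp_k$ and $\chi_k$ are rational, with a common denominator
independent of $k$.

Suppose that some $\vp_k$ has a pole along an irreducible complex
hypersurface. Let $d\ge1$ be the largest order of such a pole, and let $k$ be
the first index that attains it. Then $(\vp^2)_{2k}$ has a pole of order $2d$.
But $\Id$ and $u\otimes u$ are independent at every complex $u\ne0$,
so~\eqref{Gk} bounds this order by $d$, a contradiction. Hence the $\vp_k$ are
polynomials, and by~\eqref{Gk} so are the $\chi_k$. Now~\eqref{form} follows
from $G=(\theta-2)\Gamma$ and $u\wedge Qv=0$.
\end{proof}

Since $v\nparallel u$, the second equation in~\eqref{form} determines $\vp$
uniquely.

\section{Reconstruction of the Jordan algebra}
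\label{S:jordan}

In this section $\circ\ne0$. We compute over the field of fractions of
$\RR[[u]]$. The sign $\equiv$ means equality modulo multiples of $u$ for
vectors, and modulo $u\odot U$ for symmetric tensors. Note that
$a\odot a'\equiv0$ implies $a\equiv0$ or $a'\equiv0$. We define a symmetric
operator $\mu$ and a nonzero vector $\eta_*\perp u$ by
\[
\vp_2=\tfrac12\ip{\mu u}u\,,\qquad \eta_*=|u|^2u^2-\ip u{u^2}\,u\,.
\]

Insert Proposition~\ref{P:form} into~\eqref{K}. Since
$\eta\odot Q^2\eta-Q\eta\otimes Q\eta$ is homogeneous of degree two in $u$, we
can write
\begin{equation}\label{K2}
K(\eta,\eta)=Q\eta\otimes Q\eta-u\odot Y(\eta,\eta)+\rho(\eta,\eta)\,,
\end{equation}
where $\rho$ is homogeneous of degree two in $u$ and
\begin{align*}
Y(\eta,\eta)={}&\vp\,\eta^2+2\eta\circ(u\circ\eta)-u\circ\eta^2
+\ip{Q\eta}\eta\,\pd\vp-\ip u\eta^2\pd\chi\\
&-|\eta|^2\mu u+2\ip{\mu u}\eta\,\eta-\ip{\mu\eta}\eta\,u\,.
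\end{align*}
The terms of $Y$ that are linear in $u$ could be chosen freely, and we have
chosen them so that $\rho$ is a Killing tensor of the flat metric. To see
this, note that $K_1=2\eta\odot(u\circ\eta)-u\odot\eta^2$ and
\begin{align*}
K_2-\rho={}&(u\circ\eta)\otimes(u\circ\eta)
-u\odot\big(2\eta\circ(u\circ\eta)-u\circ\eta^2\big)\\
&+\ip{\mu u}u\,\eta\otimes\eta-2\ip{\mu u}\eta\,u\odot\eta
+\ip{\mu\eta}\eta\,u\otimes u\,.
\end{align*}
Differentiation gives $\{|\eta|^2,K_2-\rho\}+\{G_1,K_1\}=0$. The part of
$\{G,K\}=0$ that is linear in $u$ therefore reads $\{|\eta|^2,\rho\}=0$. In
particular $\rho$ is quadratic in $u\wedge\eta$, and $\rho(u,\cdot)=0$.

Next we polarize~\eqref{K2} and use $K(v,\xi)=u\odot\xi$ and $Qv=\psi u$. The
result is
\begin{equation}\label{T}
\rho(v,\xi)=u\odot T\xi\,,\qquad T=\lambda\,\Id-\Delta(u,v)+B\otimes u\,,
\end{equation}
where
\begin{gather*}
\lambda=1-\psi\vp+\ip{\mu u}v\,,\qquad B=\psi\,\pd\vp-\mu v-V\pd\chi\,,\\
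\Delta(u,v)=[L_u,L_v]+\mu u\wedge v+u\wedge\mu v\,.
\end{gather*}
The operator $\Delta(u,v)$ is skew.

\begin{lemma}\label{L:rho}
We have $\rho(u^2,\cdot)=0$, and there is $m\in U$ such that
\begin{gather}
\psi\vp=1+\ip{\mu u}v\,,\qquad\pd\vp_3=-\mu u^2-|u|^2m\,,\label{scal}\\
\Delta(u,u^2)=0\,,\qquad[\mu,L_u]=u\wedge m\,.\label{J12}
\end{gather}
\end{lemma}

\begin{proof}
Put $a=u^2$. We have $v_2=-a$, and $Qv=\psi u$ gives $\psi_1=0$ and
$v_3\equiv u^3$. So by~\eqref{T}, $\rho(a,\xi)=-u\odot T_3\xi$ and
$\rho(u^3,\xi)=u\odot T_4\xi$. For constant $\xi$, the Killing equation
$2(\pd_a\rho)(a,\xi)+(\pd_\xi\rho)(a,a)=0$ can be written as
\begin{equation}\label{kill}
2\,\pd_a[\rho(a,\xi)]+\pd_\xi[\rho(a,a)]=4\rho(u^3,\xi)+4\rho(a,u\circ\xi)\,.
\end{equation}
Hence $2a\odot T_3\xi+\xi\odot T_3a\equiv0$. This identity is linear in $\xi$.
Setting $\xi=a$ gives $T_3a\equiv0$, and then $T_3\xi\equiv0$ for all $\xi$.
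Thus $\rho(a,\xi)=k(\xi)\,u\otimes u$ for a linear form $k$ with $k(u)=0$.

Substituting this back into~\eqref{kill} gives
$T_4\xi\equiv k(\xi)a+\frac12k(a)\xi$. By the symmetry of $\rho$ we have
$\rho(u^3,a)=k(u^3)\,u\otimes u$, so $T_4a\equiv0$ and $k(a)=0$. Comparing
with~\eqref{T}, we find
\[
k(\xi)\ip a\xi=\ip{T_4\xi}\xi=\lambda_4|\xi|^2\qquad\text{for }\xi\perp u\,.
\]
The choice $\xi=\eta_*$ gives $\lambda_4=0$, and therefore $k=0$. This proves
$\rho(u^2,\cdot)=0$.

It follows that $\rho(v,\eta_*)=0$, so
$\lambda|\eta_*|^2=\ip{T\eta_*}{\eta_*}=0$ and $\lambda=0$. Now $T_3=0$ reads
$\Delta(u,u^2)=-B_2\otimes u$. A skew operator of rank at most one vanishes,
so $\Delta(u,u^2)=0$ and $B_2=0$. The last equation is the formula for
$\pd\vp_3$, with $m=-\pd\chi_1$. The symmetry of the Hessian of $\vp_3$ then
gives $[\mu,L_u]=u\wedge m$.
\end{proof}

\begin{proposition}\label{P:alg}
We have $\mu^2-L_m=\nu\,\Id$ for some $\nu\in\RR$. Let
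$J=U\oplus\RR e\oplus\RR f$, where $e,f$ are null and orthogonal to $U$, and
$\ip ef=1$. Let $e$ be the unit, and for $\xi,\eta\in U$ set
\begin{equation}\label{table}
\begin{gathered}
\xi\eta=\xi\circ\eta+\ip{\mu\xi}\eta\,e+\ip\xi\eta\,f\,,\\
f\xi=\mu\xi+\ip m\xi\,e\,,\qquad ff=m+\nu e\,.
\end{gathered}
\end{equation}
Then $J$ is a Jordan datum.
\end{proposition}

\begin{proof}
Put $\Theta=\mu^2-L_m$. The second identity in~\eqref{J12} is equivalent to
$L_{\mu\xi}=\mu L_\xi+m\otimes\xi-\ip m\xi\,\Id$. Using both forms of it, one
finds
\[
\mu[L_\xi,L_\eta]-[L_{\mu\xi},L_\eta]
=(m\circ\eta)\otimes\xi-\eta\otimes(m\circ\xi)\,,
\]
and hence
\[
\mu\,\Delta(\xi,\eta)-\Delta(\mu\xi,\eta)
=\eta\otimes\Theta\xi-\Theta\eta\otimes\xi\,.
\]
For $\xi=u$ and $\eta=u^2$ the left side is skew, by~\eqref{J12}. So
$u^2\odot\Theta u=u\odot\Theta u^2\equiv0$. Thus $\Theta u\parallel u$ for all
$u$, and $\Theta$ is scalar.

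The form on $J$ is associative by inspection of~\eqref{table}. To see that $f$
is central one must check $f(\xi\eta)=(f\xi)\eta$ and $f(f\xi)=(ff)\xi$. The
nontrivial components of these equations are $[\mu,L_\eta]=\eta\wedge m$ and
$\mu^2=L_m+\nu$.

Since $e$ and $f$ are central, the Jordan identity reduces to
$[\mathsf L_\xi,\mathsf L_{\xi\circ\xi}]=0$ for $\xi\in U$. This commutator is
skew and kills $e$ and $f$, so it maps $U$ to itself. By~\eqref{table} it acts
there as $\Delta(\xi,\xi\circ\xi)$, which is zero.
\end{proof}

Near $e\in J$ the $1$-forms $\alpha=\ip{x^{-1}}{\dd x}$ and
$\alpha_f=\ip{fx^{-1}}{\dd x}$ are closed, because $\mathsf P_x^{-1}$ is
self-adjoint and commutes with $\mathsf L_f$. Write $\alpha_f=\dd\ell$ with
$\ell(e)=0$.

\begin{lemma}\label{L:phi}
With $x=\vp e+u$, we have
\begin{equation}\label{sol}
\ell(x)=0\,,\qquad V=\frac{\ip e{x^{-1}}}{\ip f{x^{-1}}}\,,\qquad
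v-\psi e=-(e-Vf)\,x^{-1}\,.
\end{equation}
Consequently $H$ is determined by $\circ$ and $\mu$.
\end{lemma}

\begin{proof}
By~\eqref{Gv}, \eqref{form}, \eqref{scal} and~\eqref{table},
$x(v-\psi e)=-e+Vf$. Since $\mathsf L_x$ is invertible and $f$ is central,
this gives the third formula. Pairing it with $e$ gives the second. Pairing it
with $\dd x$ gives $\dd S=-\alpha+V\alpha_f$, where the forms are pulled back
to $U$. In particular
\begin{equation}\label{wedge}
\dd V\wedge\alpha_f=0\,.
\end{equation}

We claim that $R:=Q\,\pd\vp-\mu u\equiv0$. At a point with $\eta\perp u$, the
Hamiltonian flow of $G$ is
\[
\dot u=2b\,Q\eta\,,\qquad
\dot\eta=-\ip{Q\eta}\eta\,\pd b-b|\eta|^2\pd\vp-b\,\eta^2\,.
\]
Take $\eta=\eta_*$. As $\rho(\eta_*,\cdot)$ vanishes identically, the function
$\rho(\eta,\eta)$ is critical at these points of phase space. So $\dot K=0$
and~\eqref{K2} give
$2Q\eta\odot\big((Q\eta)^{\displaystyle\cdot}-bY\big)\equiv0$, that is,
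$(Q\eta)^{\displaystyle\cdot}\equiv bY$. Expanding this, and using
$(\theta-1)R=-b\,\pd\vp-Q\,\pd b$, we obtain
\[
2b\ip R\eta\,\eta-b|\eta|^2R+\ip{Q\eta}\eta\,(\theta-1)R\equiv0\,.
\]
Now $R_0=R_1=0$, and $R_2=-\ip mu\,u$ by Lemma~\ref{L:rho}. If $j\ge3$ were
the first index with $R_j\not\equiv0$, the lowest term of the last relation
would be
\[
2\ip{R_j}\eta\,\eta+(j-2)|\eta|^2R_j\equiv0\,.
\]
Pairing with $\eta$ gives $\ip{R_j}\eta=0$, and then $R_j\equiv0$. This proves
the claim.

Write $R=\omega u$ and $w=f-\pd\vp+\omega e$. By~\eqref{table},
$xw=bf+\omega'e$ for some scalar series $\omega'$, so
$w=(bf+\omega'e)x^{-1}$. Since $\ip w{\dd x}=\dd\vp-\dd\vp=0$, we get
$b\,\alpha_f+\omega'\alpha=0$, and thus $\alpha\wedge\alpha_f=0$. If
$\alpha_f$ were nonzero, this and~\eqref{wedge} would give
$\dd S\wedge\dd V=0$. That is impossible, because $\pd S=u-u^2+O(3)$ while
$\pd V=2u-3u^2+O(3)$. Hence $\alpha_f=0$ and $\ell(x)=0$.

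As $\pd\ell/\pd\vp=\ip fe=1$ at the origin, the equation $\ell(\vp e+u)=0$
determines $\vp$. Then~\eqref{sol} determines $V$ and $v$, and~\eqref{form}
together with $Gv=u$ determines $G$. Finally, $m$ and $\nu$, and hence $J$,
are determined by $\circ$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion was proved in Propositions~\ref{P:J} and~\ref{P:rad}.

For the rest, we compute the invariants of $H_J$ when $f$ is null. By
associativity of the form, the product of any such datum has the
shape~\eqref{table}. By centrality of $f$, the pair $(\circ,\mu)$ determines
$m$ and $\nu$. In the notation of~\eqref{HJ},
\begin{align*}
\ip x{\pi^2}&=|p|^2+\ip y{p\circ p}-2\ip yp\ip{\mu y}p+\ip my\ip yp^2\,,\\
N&:=\ip f{x^{-1}}=1+\ip{\mu y}y+O(3)\,.
\end{align*}
The covector $-\alpha$ corresponds to $\pi=-x^{-1}$ modulo $e$. It follows
that $\dd S=-\alpha$ and $\grad S=y/N$. Put
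\[
\tilde\vp=\exp\big(-\ell(e+y)\big)=1+\tfrac12\ip{\mu y}y+O(3)\,.
\]
Since $y\cdot\pd\ell=1-N$, the linearizing coordinates are $u=\tilde\vp\,y$.
Substituting $p=\tilde\vp\,\eta+\ip y\eta\,\pd\tilde\vp$ shows that $G_1=L_u$
and $G_2=0$.

Because $\ell(sx)=\ell(x)+\log s$, the point $x=\tilde\vp e+u$ satisfies
$\ell(x)=0$. Hence $\dd S=\ip z{\dd x}$ with $z=-(e-Vf)x^{-1}$. As
$\ip ze=0$, the element $z$ equals $v$ modulo $e$, and the $U$-component of
$xz=-e+Vf$ says that $(\tilde\vp+L_u)v\parallel u$. If $\circ\ne0$ this
identifies $\tilde\vp$ with $\vp$. So the invariants $\circ,\mu$ of $H_J$ are
exactly those in the multiplication table of $J$.

Now let $H$ be any Fradkin oscillator, and use~\eqref{stackel} to make
$G_2=0$. If $\circ=0$, it is $H_{\beta,0}$ by Proposition~\ref{P:zero}. If
$\circ\ne0$, let $J$ be given by Proposition~\ref{P:alg}. Then $H$ and $H_J$
have the same $\circ$ and $\mu$. By Lemma~\ref{L:phi} they have the same
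Taylor series in the linearizing coordinates, so they coincide near $o$. By
Remark~\ref{R:stackel}, undoing~\eqref{stackel} keeps us within the
families~\eqref{Hrad} and~\eqref{HJ}.

Finally, if $H$ is not spherically symmetric then $\circ\neq0$. Every datum
has $f=f_0+\kappa e$ for a unique null $f_0$, and we have just seen that
$\kappa$, $\circ$ and $\mu$ can be read off from the Hamiltonian. This proves
uniqueness.
\end{proof}

\section{The geometric content of the classification}
\label{S:geom}

A unital Jordan algebra with a positive definite associative form is called
\emph{Euclidean}. By the theorem of Jordan, von Neumann and Wigner~\cite{FK},
it is a direct sum of copies of $\RR$, spin factors, algebras of Hermitian
matrices over $\RR$, $\CC$ or $\mathbb H$, and algebras of $3\times3$
Hermitian octonionic matrices. The form is a positive multiple of the trace
form on each summand. In Lorentzian signature only one further summand
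appears. (The first half of the following proof is in the spirit of the double
extensions of~\cite{BB}.)

\begin{proposition}\label{P:list}
The algebra of a Jordan datum is an orthogonal sum of ideals $J_0\oplus\cE$,
where $\cE$ is Euclidean, possibly zero, and $J_0$ is one of the following,
with an associative form of index one:
\begin{enumerate}
\item[(i)] $\RR1\oplus\RR^k\oplus\RR\ep$ with $k\ge0$, where
$ww'=\ip w{w'}\ep$ and $\ep w=\ep^2=0$ for $w,w'\in\RR^k$;
\item[(ii)] a spin factor $\RR1\oplus\RR^k$ with $k\ge0$, where $ww'\in\RR1$
for $w,w'\in\RR^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The indecomposable ideal summands of $J$ are mutually orthogonal, so all but
one are positive definite. Let $J_0$ be the remaining one, with unit $1$.

Suppose that $J_0$ has a proper nonzero ideal $I$. Then the ideal
$I\cap I^\perp$ is nonzero, so it is a null line $\RR\ep$. We can scale $\ep$
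so that $a\ep=\ip a\ep\ep$ for all $a$. The Jordan algebra $\ep^\perp/\RR\ep$
has a positive definite associative form. Multiplication by a nilpotent
element of it is nilpotent and symmetric, hence zero. So this algebra is the
sum of an algebra with zero product and a semisimple one, and the latter has a
unit~\cite{Ja}. Lift that unit to an idempotent $c\in\ep^\perp$. The only
eigenvalues of $\mathsf L_c$ are $0$ and $1$, so the Peirce decomposition for
$c$ is a decomposition of $J_0$ into ideals. Thus $c=0$, and we are in
case~(i).

Suppose that $J_0$ is simple. If its center is $\CC$, the form has split
signature, so $J_0=\CC$, which is of type~(ii). Otherwise the form is a real
multiple of the trace form. Every semisimple real Jordan algebra has an
involutive automorphism whose eigenspaces $J_\pm$ are positive and negative
definite, respectively, for the trace form~\cite{He}. So either $J_+=\RR1$,
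which gives~(ii), or $J_-=\RR w$. In the second case we may assume $w^3=-w$,
and then $c_\pm=\frac12(-w^2\pm\mathrm iw)$ are orthogonal idempotents. The
operator $\mathsf L_{c_+}-\mathsf L_{c_-}=\mathrm i\mathsf L_w$ has rank two.
By the Peirce decomposition and simplicity, $c_++c_-=1$ and the
complexification is $\CC c_+\oplus\CC c_-\oplus\ker\mathsf L_w$. Products of
elements of $\ker\mathsf L_w$ lie in the span of $1$ and $w$ and are
orthogonal to $w$. This gives~(ii) again.
\end{proof}

To obtain all Jordan data, one chooses the forms on the summands so that
$\ip ee=0$, and takes any central $f$ with $\ip ef=1$. For instance,
$J_0=\RR$, $\cE=\RR^{n+1}$ and $f\in J_0$ give the generic potential
$\sum_jb_jq_j^{-2}$ on the sphere.

The Hamiltonian~\eqref{DIII} belongs to $J_0=\RR1\oplus\RR\ep$. In the proof
of Proposition~\ref{P:J} we may represent each orbit by $x=(1+s\ep,X)$ and
$\pi=(s'\ep,\Pi)$, where $s$ and $s'$ are fixed by the constraints. Then
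$(X,\Pi)\in T^*\cE$ are canonical coordinates and
$\ip x{\pi^2}=\ip X{\Pi^2}$. Writing $\mathbf 1$ for the unit of $\cE$, we
have $\ip e{x^{-1}}=\ip{\mathbf 1}{X+X^{-1}-2\cdot\mathbf 1}$. For $f\in J_0$,
the denominator $\ip f{x^{-1}}$ is an affine function of $\ip{\mathbf 1}X$.

\begin{proposition}\label{P:ex}
Let $\cE$ be a Euclidean Jordan algebra of dimension $n\ge2$, let $B\in\cE$ be
central and positive, and let $\omega,\kappa>0$. Then
\begin{equation}\label{cone}
\cH=\frac{4\ip X{\Pi^2}+\omega^2\ip{\mathbf 1}X+\ip B{X^{-1}}}
{\kappa+\ip{\mathbf 1}X}
\end{equation}
is a Fradkin oscillator, whose quadratic integrals are defined on the whole
positive cone of $\cE$. If $\cE$ is nonassociative and has rank at least
three, the underlying space is not conformally flat.
\end{proposition}

\begin{proof}
Let $\Omega>0$ solve
$2\Omega\ip{\mathbf 1}{B^{1/2}}=\kappa(\omega^2-\Omega^2)$. Substitute
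$X=B^{1/2}X'/\Omega$ and use the form $\frac12\ip{B^{1/2}\,\cdot\,}{\cdot}$ on
$\cE$. Then $\cH-\omega^2+\Omega^2$ becomes a positive multiple of the
Hamiltonian $H_J$ just described. The tensor~\eqref{F} is regular on the cone.

The metric is conformal to the one with inverse $\mathsf L_X$, which at
$X=\mathbf 1+y$ equals $\Id-\mathsf L_y+\mathsf L_y^2+O(3)$. Its sectional
curvature at $\mathbf 1$, for orthonormal $a,a'$, is therefore
\[
\mathcal K(a,a')=\tfrac34\big(\ip{a^2}{a'^2}-|aa'|^2\big)\,.
\]
Take orthogonal primitive idempotents $c_1,c_2,c_3$ and $w\ne0$ with
$c_1w=c_2w=\frac12w$. The planes $(c_1,c_2)$, $(c_2,c_3)$ and $(c_3,w)$ have
zero curvature, while the plane $(c_1,w)$ has positive curvature. If the Weyl
tensor vanished, we would have
$\mathcal K(c_1,w)+\mathcal K(c_2,c_3)=\mathcal K(c_3,w)+\mathcal K(c_1,c_2)$,
which is false.
\end{proof}

For $\cE=\RR^n$ and $X_j=q_j^2$, the Hamiltonian~\eqref{cone} is
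exactly~\eqref{DIII} with all $b_j>0$. The off-diagonal $\cE\otimes\cE$
entries of~\eqref{F} are then constant multiples of
\[
(q_ip_j-q_jp_i)^2+\frac{b_iq_j^2}{q_i^2}+\frac{b_jq_i^2}{q_j^2}\,,
\]
the building blocks of the $\mathfrak{sl}(2)$ coalgebra Casimirs
of~\cite{BEHR}. For a matrix algebra $\cE$, the configuration space is the
cone of positive definite matrices, with a conformal multiple of the metric
used in~\cite{Me2}. The sum of the real symmetric $2\times2$ matrices and
$\RR^{n-3}$ gives an example that is not conformally flat in every dimension
$n\ge4$, and the octonionic algebra gives one in dimension $27$. The Killing
tensors of these systems span all symmetric tensors at generic points, so the
nondegeneracy of the potential cannot be dropped from the conformal flatness
theorem for abundant systems in~\cite{KSV}.

\end{document}
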